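\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Finite covers determine distance in the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that distance in the curve graph of a closed surface is computed exactly by the mod $2$ homology of finite covers. It follows that the curve graph embeds isometrically in its procongruence completion, and that its quotients by congruence subgroups, or by terms of the Johnson filtration, have unbounded diameter. We also prove that two curves at distance $n$ have disjoint lifts to a cover of degree $n$. On a closed surface this matches a lower bound of Aougab, Patel and Taylor up to a constant factor, and so answers their question about the least degree of such a cover.
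\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an orientable surface of genus $g$ with $m$ punctures, where $3g+m\ge5$. By a \emph{curve} we mean an isotopy class of essential simple closed curves. We write $d$ for distance in the curve graph $\C(S)$, in which two curves are adjacent when they can be made disjoint. An \emph{elevation} of a curve to a finite cover is a component of its preimage. By a theorem of Rafi--Schleimer \cite{RS}, passing to elevations in a fixed cover distorts $d$ by a bounded amount. Aougab--Patel--Taylor \cite{APT} made this bound explicit in order to study the following problem.

\begin{question}\label{q:degree}
Let $\deg(\alpha,\beta)$ be the least degree of a connected cover of $S$ in which an elevation of $\alpha$ misses an elevation of $\beta$. How large is $\deg(\alpha,\beta)$?
\end{question}

For closed $S$ they proved a lower bound that is linear in $d(\alpha,\beta)$. In the other direction, Hempel \cite[Section 2]{Hempel} had observed that a suitable double cover reduces distance by one, which gives the upper bound $2^{d(\alpha,\beta)-1}$. Our first result closes the gap.

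\begin{thm}[\ref{th:degree}]
Any two distinct curves $\alpha,\beta$ on $S$ have disjoint lifts to a connected cover of degree $d(\alpha,\beta)$. Consequently, if $S$ is closed, then
\[
\frac{d(\alpha,\beta)}{C(|\chi(S)|)}\le \deg(\alpha,\beta)\le d(\alpha,\beta),
\]
where $C$ is the polynomial of degree $13$ from \cite{APT}.
\end{thm}

So finite covers know curve graph distance up to a constant factor. This leads to a second question, which takes up most of the paper.

\begin{question}\label{q:exact}
Can $d(\alpha,\beta)$ be recovered \emph{exactly} from finite covers?
\end{question}

We show that it can, using only towers of double covers and mod $2$ intersection numbers. A \emph{tower of height $k$} is a composition of $k$ connected double covers. Call two curves \emph{$k$-disjoint} if, in every tower over $S$ of height at most $k$, each elevation of the first has even intersection number with each elevation of the second. Let $d_k(\alpha,\beta)$ be the least $n$ for which there are curves $\alpha=\gamma_0,\dots,\gamma_n=\beta$ with consecutive terms $k$-disjoint. Clearly $d_k\le d_{k+1}\le d$. The relation of $k$-disjointness depends only on the homology classes of elevations in finitely many covers, so $d_k$ is computed in a finite graph.

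\begin{thm}[\ref{th:main}]
Let $S$ be closed. For any curves $\alpha,\beta$ there is $k$ such that
\[
d_k(\alpha,\beta)=d(\alpha,\beta).
\]
\end{thm}

That the homology of $p$-covers detects whether two curves are disjoint is a theorem of Boggi \cite{Boggi15}. The homology of finite covers is also known to detect the Nielsen--Thurston type of a mapping class \cite{Koberda}, and to exhibit exponential growth for pseudo-Anosov maps \cite{Hadari,Liu}. The new difficulty in Theorem \ref{th:main} is that $\C(S)$ is not locally finite. A single cover must rule out infinitely many potential shortcuts from $\alpha$ to $\beta$ at once.

Our main application is to finite quotients of the curve graph. Put $\pi=\pi_1(S)$, and for a group $H$ let $\Phi(H)$ be the subgroup generated by squares. Let $\Gamma(k)<\Mod(S)$ be the congruence subgroup that acts by inner automorphisms on the finite $2$-group $\pi/\Phi^{k+1}(\pi)$.

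\begin{thm}[\ref{th:congruence}]
Let $S$ be closed. Every finite set of curves embeds isometrically in the finite graph $\C(S)/\Gamma(k)$ for all large $k$.
\end{thm}

In particular, $\C(S)$ embeds isometrically in the $1$-skeleton of the procongruence curve complex of \cite{Boggi14,BF}. The diameters of the quotients $\C(S)/\Gamma(k)$ tend to infinity, and so do those of the quotients by the terms of the Johnson filtration. Another consequence is that each set $\{h\in\Mod(S): d(\alpha,h\beta)\le n\}$ is closed in the congruence topology. For $n=0$ this is the separability of curve stabilizers, due to Leininger--McReynolds \cite{LM}. In general the set is a finite union of products of $n+1$ cosets of curve stabilizers, so the statement is in the spirit of the Ribes--Zalesskii product theorem for free groups \cite{RZ93}. We know of no earlier result of this kind for distances in the curve graph.

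To prove Theorem \ref{th:main}, we pass to the limit of a sequence of shortcuts and obtain a path of ``pro-$2$ curves'' from $\alpha$ to $\beta$. We then walk along this path from $\beta$, cutting each vertex into arcs along $\alpha$. For ordinary curves, the arcs of one vertex leave finitely many possibilities for the arcs of the next, as long as they fill. This idea comes from the work of Shackleton \cite{Shackleton} and Webb \cite{Webb} on tight geodesics. It cannot be applied to the approximating curves, whose arcs need not resemble those of the limit: for any mapping class $f$, the curves $f^{j!}(\gamma)$ converge to $\gamma$. We instead define the arcs of a pro-$2$ curve through actions on pro-$2$ trees, and prove that along the path they are ordinary arcs. The argument uses compactness and gives no explicit bound on $k$.

The paper is organized as follows. Section \ref{sec:background} contains background on pro-$2$ groups and trees, and Section \ref{sec:axes} develops the intersection theory of pro-$2$ curves. Theorem \ref{th:main} is proved in Sections \ref{sec:arcs}, \ref{sec:tame} and \ref{sec:finish}. Section \ref{sec:covers}, which can be read on its own, proves Theorem \ref{th:degree}. Section \ref{sec:congruence} gives the applications to congruence subgroups.

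\section{Background}\label{sec:background}

Except in Section \ref{sec:covers}, the surface $S$ is closed of genus at least $2$. Homology has coefficients in $\F_2$ unless stated otherwise.

\subsection{Intersection numbers}
Let $X$ be a compact surface, and let $B,B'$ be disjoint unions of boundary circles. We write $x\cdot y$ for the intersection pairing between $H_1(X,B)$ and $H_1(X,B')$. The pairing between $H_1(X)$ and $H_1(X,\partial X)$ is perfect, and the radical of the form on $H_1(X)$ is spanned by the boundary circles. If $X'\to X$ is a finite cover and $y\in H_1(X)$, then $y_{X'}$ denotes the transfer of $y$, that is, the class of its full preimage. The number $y_{X'}\cdot x$ equals the intersection number of $y$ with the image of $x$ in $X$.

\subsection{The pro-$2$ completion}
Let $G$ be the pro-$2$ completion of $\pi$. Surface groups and free groups are residually finite $2$-groups, so $\pi$ embeds in $G$. Open subgroups $U\le G$ correspond to towers $S_U\to S$, and $H_1(S_U)=U/\Phi(U)$. For $z\in U$ we write $[z]_U$ for its homology class.

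A maximal cyclic subgroup of a free group is a centralizer, and so is closed in the pro-$2$ topology. Its subgroups of $2$-power index are then closed as well.

The next lemma is known; see \cite{Wilkes}.

\begin{lemma}\label{lem:full}
Let $\Sigma$ be a component of $S$ cut along a curve. The closure of $\pi_1(\Sigma)$ in $G$ is the pro-$2$ completion of $\pi_1(\Sigma)$.
\end{lemma}

\begin{proof}
Take the double cover dual to a nonseparating curve that misses the interior of $\Sigma$. It contains two lifts of $\Sigma$. The complement of the first is connected and contains the second, so it can be mapped onto the first by a map that fixes their common boundary. Thus $\pi_1(\Sigma)$ is a retract of an index $2$ subgroup of $\pi$, and every homomorphism from $\pi_1(\Sigma)$ to a finite $2$-group extends to that subgroup.
\end{proof}

Let $\mathcal A$ be the closure of $\Aut(\pi)$ in the compact group $\Aut(G)$. Modulo any given characteristic open subgroup, an element $\varphi\in\mathcal A$ agrees with an automorphism induced by a homeomorphism of $S$. Hence each induced map $H_1(S_U)\to H_1(S_{\varphi(U)})$ preserves intersection numbers.

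\subsection{Pro-$2$ trees}
A \emph{profinite graph} will mean an inverse limit of finite directed graphs under maps that send edges to edges. Subgraphs are always closed. A \emph{chain} is a compatible system of mod $2$ one-chains in the finite graphs, or equivalently a finitely additive $\F_2$-valued measure on the clopen sets of edges. We regard the support of a chain as a subgraph.

A profinite graph is \emph{connected} if its finite quotients are, and in that case any two vertices are joined by a chain. Otherwise it is the disjoint union of two nonempty clopen subgraphs. A \emph{pro-$2$ tree} is a connected profinite graph with no nonzero cycle. Vertices $x,y$ of a pro-$2$ tree are joined by a unique chain $[x,y]$, which is supported in every subtree containing $x$ and $y$. We use the following facts from \cite[Sections 2 and 3]{RZ00}.
\begin{enumerate}
\item[(T1)] If two subtrees meet, their union and their intersection are subtrees.
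\item[(T2)] The fixed set of a pro-$2$ group acting on a pro-$2$ tree is empty or a subtree, and it is nonempty if the group is finite.
\end{enumerate}
By (T2), an action of $\Z_2$ either fixes a vertex or is free. By (T1), three subtrees $B_1,B_2,B_3$ that meet pairwise have a common vertex, since the connected graph $(B_1\cup B_2)\cap B_3$ is the union of $B_1\cap B_3$ and $B_2\cap B_3$.

\section{Pro-$2$ curves and their axes}\label{sec:axes}

Let $c$ be a curve. The \emph{pieces} of $S_U$ are the components of $S_U$ cut along the preimage of $c$. The dual graph has a vertex for each piece and an edge for each elevation. Let $T_c$ be the inverse limit of these graphs. The group $G$ acts on $T_c$, and $U\bs T_c$ is the dual graph of $S_U$. Every cycle in $\Phi(U)\bs T_c$ comes from $H_1(S_{\Phi(U)})$, and so dies in $U\bs T_c$. Hence $T_c$ is a pro-$2$ tree.

We call the edges of $T_c$ the \emph{lifts} of $c$. The stabilizer $G_e$ of a lift $e$ is conjugate to $\overline{\langle c\rangle}\cong\Z_2$. Let $[e]_U\in H_1(S_U)$ be the class of a topological generator of $U\cap G_e$. This is the class of the elevation $Ue$. For any vertex $x$ and any $z\in U$,
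\begin{equation}\label{eq:count}
[x,zx](Ue)=[z]_U\cdot[e]_U ,
\end{equation}
where the left side is the measure of the clopen set $Ue$. For $z\in\pi$ both sides count the crossings of a loop with an elevation, and the general case follows by continuity.

A \emph{pro-$2$ curve} $\gamma=\varphi(c)$ is given by a curve $c$ and an element $\varphi\in\mathcal A$. Its tree $T_\gamma$ is $T_c$ with $g\in G$ acting as $\varphi^{-1}(g)$, and its lifts are the edges of this tree. The classes $[e]_U$ are defined as before. Since $\varphi$ preserves intersection numbers, \eqref{eq:count} still holds. In a statement about several pro-$2$ curves, we may apply an element of $\mathcal A$ to make any one of them an ordinary curve.

Two pro-$2$ curves are \emph{orthogonal}, written $\gamma\perp\delta$, if $[e]_U\cdot[f]_U=0$ for all lifts $e$ of $\gamma$ and $f$ of $\delta$ and all open $U$. Note that $\gamma\perp\gamma$. We say that lifts $e$ and $f$ \emph{cross} if for every open $U$ there are an open $U'\le U$ and lifts $e'\in Ue$, $f'\in Uf$ with $[e']_{U'}\cdot[f']_{U'}=1$. Crossing is a symmetric, closed and $G$-invariant relation.

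\begin{lemma}\label{lem:axis}
Let $\gamma,\delta$ be pro-$2$ curves and let $f$ be a lift of $\delta$. If $\gamma\perp\delta$, then $G_f$ fixes a vertex of $T_\gamma$. Otherwise $G_f$ acts freely on $T_\gamma$, and the following hold.
\begin{enumerate}
\item The lifts of $\gamma$ that cross $f$ are the edges of a subtree $A_\gamma(f)$, which is contained in every $G_f$-invariant subtree.
\item Let $C=\overline{\langle z\rangle}$ be open in $G_f$. Then $C\bs T_\gamma$ has exactly one nonzero cycle. It is the image of $[x,zx]$, and its support is $C\bs A_\gamma(f)$.
\end{enumerate}
\end{lemma}

We call $A_\gamma(f)$ the \emph{axis} of $f$.

\begin{proof}
Write $T=T_\gamma$. If $G_f$ fixes a vertex, so do its conjugates, and $\gamma\perp\delta$ by \eqref{eq:count}. Suppose instead that $G_f$ acts freely. The chain complex of $T$ is then a free resolution of $\F_2$ over $\F_2[[C]]$. Hence $H_1(C\bs T)=H_1(C)=\F_2$, generated by the image $a_C$ of $[x,zx]$. The support of $a_C$ is connected, since otherwise $a_C$ would be a sum of two disjoint nonzero cycles.

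If $C'\le C$ is open, the preimage of $a_C$ under the finite covering $C'\bs T\to C\bs T$ is a nonzero cycle, so it is $a_{C'}$. There is therefore a subgraph $A\subset T$ such that $a_C$ has support $C\bs A$ for every $C$. It is connected, being the inverse limit of these supports. Taking $x$ in an invariant subtree shows that this subtree contains $A$.

It remains to see that the edges of $A$ are the lifts crossing $f$; this also shows that $\gamma\not\perp\delta$. If $e\notin A$, choose $U$ with $Ue\cap A=\emptyset$. Then $Ue$ also misses $uA$ for $u\in U$, and \eqref{eq:count} shows that $e$ does not cross $f$. If $e\in A$ and $U$ is open, put $C=U\cap G_f$. Some $C$-invariant clopen subset of $Ue$ has nonzero $a_C$-measure. Such a set is a finite disjoint union of orbits $U'e'$, for an open $U'$ with $C\le U'\le U$. One of these orbits has nonzero measure, so $[e']_{U'}\cdot[f]_{U'}=1$ by \eqref{eq:count}.
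\end{proof}

We next compare the axis with the homology of a single piece. Let $\gamma$ be an ordinary curve, $v$ a vertex of $T_\gamma$, and $X$ the piece of $S_U$ at $Uv$. By Lemma \ref{lem:full}, the open subgroups of $U\cap G_v$ correspond to the towers over $X$. An edge $p$ at $v$ is a compatible choice of a boundary circle in each of these towers. Write $\bar p$ for the circle in $X$.

Given two edges $p,q$ at $v$, join their circles by an arc in the mod $2$ homology cover of $X$, and project it to $X$. The resulting class
\[
(p,q)\in H_1(X,\bar p\cup\bar q)
\]
does not depend on the arc. These classes are compatible with covering maps, and $(p,q)+(q,r)=(p,r)$ relative to $\bar p\cup\bar q\cup\bar r$. Translating by $U$, we define $(p,q)$ for edges that meet at any vertex of $Uv$.

\begin{lemma}\label{lem:piece}
With this notation, let $y\in H_1(X)$, and let $f$ be a lift of a pro-$2$ curve that is not orthogonal to $\gamma$. Consider the condition
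\begin{equation}\tag{$*$}
y\cdot(p,q)=0\ \text{ whenever $p,q$ are edges of $A_\gamma(f)$ meeting at a vertex of $Uv$.}
\end{equation}
\begin{enumerate}
\item If $(*)$ holds, then $y\cdot[f]_U=0$.
\item If $y_{X'}\cdot[f]_{U'}=0$ for every open $U'\le U$ and every piece $X'$ of $S_{U'}$ over $X$, then $(*)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T_\gamma$ and $C=U\cap G_f$, and let $a$ be the nonzero cycle of $C\bs T$. Call an open subgroup $U'$ with $C\le U'\le U$ \emph{small} if each piece of $S_{U'}$ over $X$ factors through the mod $2$ homology cover of $X$. The group $C$ meets every vertex stabilizer trivially. By compactness, $CN$ is therefore small for every sufficiently deep open normal subgroup $N$.

Let $U'$ be small and let $X'$ be a piece over $X$. The class $y_{X'}$ pairs trivially with $H_1(X')$, so it is the sum of a set of boundary circles of $X'$. This set and its complement divide the half-edges at the vertex $X'$ of $U'\bs T$ into two parts. Edges $p,q$ at a common vertex of $T$ fall in the same part exactly when $y\cdot(p,q)=0$. Split each such vertex $X'$ in two according to this partition.

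The split graphs form an inverse system. Its limit $Z$ maps onto $C\bs T$ and has the same edges, so we may regard $a$ as a chain in $Z$. By \eqref{eq:count}, the boundary of $a$ at either half of $X'$ is $y_{X'}\cdot[f]_{U'}$. So $a$ is a cycle in $Z$ if and only if these numbers vanish for all small $U'$. Condition $(*)$ says that the support of $a$ in $Z$ maps injectively to $C\bs T$.

If $(*)$ holds, then $a$ is a cycle in $Z$. For small $U'$ we get $y\cdot[f]_U=\sum_{X'}y_{X'}\cdot[f]_{U'}=0$, which proves (1).

Under the hypothesis of (2), $a$ is a cycle in $Z$. Every cycle in $Z$ is a cycle in $C\bs T$, so $a$ is the only nonzero one, and its support in $Z$ is connected. Suppose that two distinct vertices of this support have the same image. A chain joining them is a cycle in $C\bs T$, so it equals $0$ or $a$. But neither of these has nonzero boundary in $Z$. This proves (2).
\end{proof}

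\begin{lemma}\label{lem:meet}
Suppose that $\delta\perp\gamma$ and $\alpha\not\perp\gamma$. If a lift $f$ of $\delta$ crosses lifts $i,j$ of $\alpha$, then $A_\gamma(i)\cap A_\gamma(j)\ne\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is an ordinary curve. The group $G_f$ fixes a vertex $w$ of $T_\gamma$, and we claim that $w$ lies on both axes. Suppose that $w\notin A_\gamma(i)$, and choose $U$ with $Uw\cap A_\gamma(i)=\emptyset$. Let $U'\le U$ be open, let $u\in U$ and let $i'\in Ui$. The class $[uf]_{U'}$ is carried by the piece at $U'uw$, and $A_\gamma(i')$ has no vertex in $U'uw$. By Lemma \ref{lem:piece}(1), $[uf]_{U'}\cdot[i']_{U'}=0$. So $f$ does not cross $i$, a contradiction. The same argument applies to $j$.
\end{proof}

\section{Homological distance and arcs}\label{sec:arcs}

Our main result is the following.

\begin{theorem}\label{th:main}
For any curves $\alpha,\beta$ on a closed surface of genus at least $2$, there is $k$ such that $d_k(\alpha,\beta)=d(\alpha,\beta)$.
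\end{theorem}

The proof occupies this section and the next two. Fix an ordinary curve $\alpha$. The Bass--Serre tree of $\alpha$ maps to $T_\alpha$, and we call the vertices and edges in its image \emph{discrete}. Choose a discrete vertex in each of the one or two $G$-orbits of vertices. Below, $v$ denotes either of these, $\Sigma$ is the corresponding component of $S$ cut along $\alpha$, and $K=G_v$ is the pro-$2$ completion of $\pi_1(\Sigma)$.

The edges of $T_\alpha$ at $v$ are called \emph{lines}. The discrete lines are the boundary components of the universal cover of $\Sigma$. Distinct boundary components give distinct lines, because maximal cyclic subgroups of $\pi_1(\Sigma)$ are closed. For an open subgroup $K'\le K$, we write $X$ for the corresponding cover of $\Sigma$.

An \emph{arc} of a pro-$2$ curve $\gamma$ is a pair of distinct lines crossed by a common lift of $\gamma$. We call such a lift a \emph{witness} of the arc. The next two lemmas show that an arc of $\gamma$ obstructs intersections as if it were a subarc of $\gamma$.

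\begin{lemma}\label{lem:loop}
Let $\{p,q\}$ be an arc of $\gamma$ with witness $e$, and let $K'\le K$ be open. Suppose that $z\in K'$ preserves a subtree $B\subset T_\gamma$ that has no edge in $K'e$. Then $[z]\cdot(p,q)=0$ in $X$.
\end{lemma}

\begin{proof}
For a sufficiently deep open normal subgroup $N\le G$, the group $U=K'N$ satisfies $U\cap K=K'$ and $Ue\cap B=\emptyset$. The piece of $S_U$ at $Uv$ is $X$. Put $y=[z]\in H_1(X)$.

Let $U'\le U$ be open and let $X'$ be a piece over $X$. The transfer $y_{X'}$ is a sum of classes of elements $uz^su^{-1}\in U'$ with $u\in U$ and $s\ge1$. Such an element preserves $uB$, which has no edge in $U'e$. Applying \eqref{eq:count} in $T_\gamma$ with $x\in uB$ gives $y_{X'}\cdot[e]_{U'}=0$. Since $p$ and $q$ are edges of $A_\alpha(e)$, Lemma \ref{lem:piece}(2), applied in $T_\alpha$, gives $y\cdot(p,q)=0$.
\end{proof}

\begin{lemma}\label{lem:link}
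Let $\{p,q\}$ be an arc of $\gamma$ with witness $e$, and let $i,j$ be lines with $A_\gamma(i)\cap A_\gamma(j)\ne\emptyset$. Let $K'\le K$ be open. Suppose that $\bar i\ne\bar j$ in $X$, and that $e$ crosses no line in $K'i\cup K'j$. Then $(i,j)\cdot(p,q)=0$ in $X$.
\end{lemma}

\begin{proof}
The circles $\bar p,\bar q$ differ from $\bar i,\bar j$, so the intersection number is defined. Let $z_i,z_j$ be topological generators of $K'\cap G_i$ and $K'\cap G_j$, and put $z=z_iz_j$. Let $X_2\to X$ be the double cover dual to an arc from $\bar i$ to $\bar j$. Neither circle lifts to $X_2$, so $z$ lies in the corresponding subgroup $K''\le K'$. We claim that
\begin{equation}\label{eq:double}
[z]\cdot(p,q)\ \text{ in $X_2$}\quad\text{equals}\quad(i,j)\cdot(p,q)\ \text{ in $X$}.
\end{equation}
Both sides depend only on a finite quotient of $K$, so we may check this when $i,j,z_i,z_j$ are discrete. Then $z$ is a loop that winds an odd number of times around $\bar i$, follows the arc $(i,j)$, winds an odd number of times around $\bar j$, and returns along the arc. Its lift to $X_2$ runs once along each lift of the arc, and otherwise lies over $\bar i\cup\bar j$. This proves \eqref{eq:double}.

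Let $J\le K'$ be the closed subgroup generated by $z_i$ and $z_j$. The two axes meet and are preserved by $z_i$ and $z_j$ respectively, so $B=J\cdot\big(A_\gamma(i)\cup A_\gamma(j)\big)$ is connected. It is a $z$-invariant subtree, and by hypothesis it has no edge in $K'e$. Lemma \ref{lem:loop}, applied to $K''$, shows that the left side of \eqref{eq:double} vanishes.
\end{proof}

\section{Tame curves}\label{sec:tame}

We now single out the pro-$2$ curves whose arcs are ordinary arcs. Fix a family $\Delta$ of disjoint arcs that cuts $\Sigma$ into a disk, and let $R$ be the dual graph. Each tower $X\to\Sigma$ gives a cover $R_X\to R$, whose edges correspond to the lifts of the arcs of $\Delta$. The inverse limit $\widehat R$ is a pro-$2$ tree on which $K$ acts freely. As an abstract graph it is locally finite, and the universal cover $\widetilde R$ is one of its components.

A discrete line $p$ traces a path in $\widetilde R$. Let $\ell_p\subset\widehat R$ be the closure of this path, and extend the definition to all lines by $K$-equivariance. Let $N_r(p)$ be the combinatorial $r$-neighborhood of $\ell_p$. It is a subtree on which $G_p$ acts with finite quotient.

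\begin{lemma}\label{lem:lines}
Let $r\ge0$.
\begin{enumerate}
\item A vertex of $\widetilde R$ lies in $N_r(p)$ for only finitely many lines $p$, all of them discrete.
\item If $p\ne q$, then $N_r(p)\cap N_r(q)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Every line is a $K$-translate of one of at most two fixed discrete lines $p_0$, and the vertex set of $N_r(p_0)$ is $G_{p_0}F$ for a finite set $F\subset\widetilde R$. If $x\in\widetilde R$ lies in $N_r(p)$, we can therefore write $p=kp_0$ with $x\in kF$. Since $K$ acts freely, there are finitely many such $k$, all in $\pi_1(\Sigma)$. This proves (1).

For (2), choose a cover $X$ with at least three boundary circles in which $\bar p\ne\bar q$. These two circles are independent in $H_1(X;\Z_2)$, so $G_p\cap G_q=1$. As $K$ acts freely, a vertex of the intersection is determined by its $G_p$-orbit and its $G_q$-orbit. There are finitely many of each.
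\end{proof}

Call a pro-$2$ curve $\gamma$ \emph{tame} if there is $r$ such that $N_r(p)\cap N_r(q)\ne\emptyset$ for every arc $\{p,q\}$ of $\gamma$, at either choice of $v$. By Lemma \ref{lem:lines}(1), this is the same as saying that the arcs of $\gamma$ are the $K$-translates of finitely many pairs of discrete lines.

\begin{lemma}\label{lem:window}
Suppose that $\gamma$ is tame and that a lift $e$ of $\gamma$ crosses distinct discrete lines $p,q$. Then $e$ crosses only finitely many lines, all of them discrete.
\end{lemma}

\begin{proof}
Take $r$ as in the definition, and so large that $N_r(p)\cap N_r(q)$ meets $\widetilde R$. This intersection is finite and connected, so it lies in $\widetilde R$. If $e$ crosses a line $i$, then $N_r(i)$, $N_r(p)$ and $N_r(q)$ meet pairwise, and so have a common vertex. Now apply Lemma \ref{lem:lines}(1).
\end{proof}

The second assertion of the next lemma is a form of Boggi's criterion for disjointness \cite{Boggi15}.

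\begin{lemma}\label{lem:ordinary}
Every ordinary curve $\beta$ is tame. If $\beta\perp\alpha$, then $\beta$ and $\alpha$ are disjoint or equal.
\end{lemma}

\begin{proof}
If $\beta$ is disjoint from $\alpha$ or equal to it, then it has no arcs. Otherwise $\beta$ has an axis $\lambda$ in the Bass--Serre tree of $\alpha$. Consecutive edges of $\lambda$ remain distinct in $T_\alpha$. So for every sufficiently deep open $U$, the corresponding elevation of $\beta$ traces an immersed closed path in $U\bs T_\alpha$.

Write this path as an odd power of a closed path $\rho$, where $\rho$ generates a subgroup of $2$-power index in a maximal cyclic subgroup of the free group $\pi_1(U\bs T_\alpha)$. The subgroup $\langle\rho\rangle$ is closed in the pro-$2$ topology. Hence $\rho$ lifts to an embedded circle in some tower over the graph $U\bs T_\alpha$. This tower is $U'\bs T_\alpha$ for an open $U'\le U$. The image of $\lambda$ in it is the embedded circle, and the elevation of $\beta$ runs around the circle an odd number of times. Thus $\beta\not\perp\alpha$.

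The closure $\bar\lambda$ of $\lambda$ in $T_\alpha$ is a $\beta$-invariant subtree, so it contains the axis given by Lemma \ref{lem:axis}. An edge of $\bar\lambda$ at a vertex $x$ of $\lambda$ has the same image in $U'\bs T_\alpha$ as one of the two edges of $\lambda$ at $x$. Since $U$ was arbitrarily deep, it is one of those two edges. Finally, every vertex of $\bar\lambda$ is an $\overline{\langle\beta\rangle}$-translate of one of finitely many vertices of $\lambda$. So $\beta$ is tame.
\end{proof}

The following proposition is the heart of the proof. It passes tameness from one vertex of a path to the next.

\begin{proposition}\label{prop:step}
Let $\gamma$ be a tame pro-$2$ curve. Suppose that no ordinary curve which is disjoint from $\alpha$, or equal to $\alpha$, is orthogonal to $\gamma$. Then every pro-$2$ curve $\delta$ with $\delta\perp\gamma$ is tame and is not orthogonal to $\alpha$.
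\end{proposition}

\begin{proof}
Note that $\alpha\not\perp\gamma$. Fix either choice of $v$. Let $\mathcal G$ be the graph whose vertices are the discrete lines, with two of them adjacent when they form an arc of $\gamma$.

\smallskip
\noindent\textbf{Step 1: $\mathcal G$ is connected.}
Choose finitely many pairs of discrete lines that represent all $K$-orbits of arcs of $\gamma$. Give $\Sigma$ a hyperbolic metric with geodesic boundary, and realize these pairs by geodesic arcs perpendicular to the boundary. Let $Y$ be the union of these arcs with $\partial\Sigma$.

Suppose that some component of $\Sigma\setminus Y$ is not a disk. It then contains a simple closed curve $c$ that is essential in $S$. Let $y$ be the class of an elevation of $c$ in a piece of some $S_U$. In that piece, the class of any arc of $\gamma$ is represented by a lift of one of our geodesic arcs, and so has zero intersection with $y$. By Lemma \ref{lem:piece}(1), $c\perp\gamma$, contrary to hypothesis. So all components of $\Sigma\setminus Y$ are disks, and the preimage of $Y$ in the universal cover is connected.

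It now suffices to show that two lifted arcs $\{p,q\}$ and $\{p',q'\}$ that intersect lie in the same component of $\mathcal G$. We may assume that the four lines are distinct, so the arcs meet once and transversely. Let $e$ be a witness of $\{p,q\}$. Since $\gamma\perp\gamma$, Lemma \ref{lem:meet} shows that $A_\gamma(p')$ meets $A_\gamma(q')$.

Suppose that $e$ crosses neither $p'$ nor $q'$. Crossing is a closed relation, so for sufficiently deep $K'$ the lift $e$ crosses no line in $K'p'\cup K'q'$. We may also arrange that $\bar p'\ne\bar q'$ and that the images of the two arcs in $X$ meet exactly once. This contradicts Lemma \ref{lem:link}. So $e$ crosses $p'$ or $q'$, and that line is adjacent to $p$ in $\mathcal G$.

\smallskip
\noindent\textbf{Step 2: $\delta$ is tame.}
Let $b$ be a lift to the universal cover of an arc of $\Delta$; we also regard $b$ as an edge of $\widetilde R$. By Step 1, the lines at the two ends of $b$ are joined by a path in $\mathcal G$. Choose such a path, and a witness for each of its edges. By Lemma \ref{lem:window}, these witnesses cross only finitely many lines, all discrete. There are finitely many choices of $b$ up to $\pi_1(\Sigma)$. So there is $r$, independent of $b$, such that the choices can be made with every line crossed by these witnesses passing within distance $r$ of $b$.

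Let $\{i,j\}$ be an arc of $\delta$. By Lemma \ref{lem:meet}, $A_\gamma(i)$ meets $A_\gamma(j)$. We claim that for every open $K'\le K$, the images of $\ell_i$ and $\ell_j$ in $R_X$ are at distance at most $2r+3$.

Suppose not, and let $\Omega$ be the set of vertices of $R_X$ within distance $r+1$ of the image of $\ell_i$. The edges leaving $\Omega$ are at distance greater than $r$ from both images. Together, the corresponding arcs of $X$ separate $\bar i$ from $\bar j$. Hence one of these arcs, $\bar b$, satisfies $(i,j)\cdot\bar b=1$.

Lift $\bar b$ to an arc $b$ in the universal cover, and consider the chosen path in $\mathcal G$. Its witnesses cross no line in $K'i\cup K'j$, since $\bar b$ is at distance greater than $r$ from the images of $\ell_i$ and $\ell_j$. By Lemma \ref{lem:link}, $(i,j)\cdot(p,q)=0$ for each edge $\{p,q\}$ of the path. But $\bar b$ is the sum of these classes, relative to boundary circles other than $\bar i$ and $\bar j$. This contradiction proves the claim.

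By compactness, $N_{2r+3}(i)$ meets $\ell_j$. Thus $\delta$ is tame.

\smallskip
\noindent\textbf{Step 3: $\delta\not\perp\alpha$.}
Suppose that $\delta\perp\alpha$. By Lemma \ref{lem:axis}, some lift $f$ of $\delta$ has $G_f\le K$ for one of the choices of $v$. The group $G_f$ also fixes a vertex $w$ of $T_\gamma$. Let $z$ be a topological generator of $G_f$. Choose an open normal subgroup $N\le K$ with $z\notin N$, and put $K'=\langle z\rangle N$. Since $z$ generates the nontrivial cyclic $2$-group $K'/N$, we have $[z]\ne0$ in $H_1(X)$.

Lemma \ref{lem:loop}, with $B=\{w\}$, gives $[z]\cdot(p,q)=0$ for every arc $\{p,q\}$ of $\gamma$. By Step 1, these classes span $H_1(X,\partial X)$. Hence $[z]=0$ by duality, a contradiction.
\end{proof}

\section{Finishing the proof of Theorem \ref{th:main}}\label{sec:finish}

We first show that pro-$2$ curves provide no shortcuts.

\begin{proposition}\label{prop:path}
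Let $\alpha=\gamma_0,\gamma_1,\dots,\gamma_n=\beta$ be pro-$2$ curves with $\gamma_{j-1}\perp\gamma_j$ for each $j$, where $\alpha$ and $\beta$ are ordinary curves and $n\ge1$. Then $d(\alpha,\beta)\le n$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=1$ is Lemma \ref{lem:ordinary}. Let $n\ge2$.

Suppose that for some $j\ge2$ there is an ordinary curve $c$ with $d(\alpha,c)\le1$ and $c\perp\gamma_j$. The sequence $c,\gamma_j,\dots,\gamma_n$ has length at most $n-1$. By induction $d(c,\beta)\le n-1$, and so $d(\alpha,\beta)\le n$.

Suppose that there is no such $j$. The curve $\gamma_n$ is tame by Lemma \ref{lem:ordinary}. Applying Proposition \ref{prop:step} repeatedly, we find that $\gamma_{n-1},\dots,\gamma_2$ are tame. One more application shows that $\gamma_1$ is not orthogonal to $\alpha$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
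If $d(\alpha,\beta)\le1$ there is nothing to prove. The sequence $d_k(\alpha,\beta)$ is nondecreasing and bounded by $d(\alpha,\beta)$, so it is eventually equal to some $n\ge1$. For each large $k$, choose curves
\[
\alpha=\gamma_0^k,\ \gamma_1^k,\ \dots,\ \gamma_n^k=\beta
\]
with consecutive terms $k$-disjoint. There are finitely many topological types of curves and $\mathcal A$ is compact. After passing to a subsequence, we may therefore write $\gamma_j^k=\varphi_j^k(c_j)$ for $0<j<n$, where $c_j$ is fixed and $\varphi_j^k\in\Aut(\pi)$ converges to some $\varphi_j\in\mathcal A$. Put $\gamma_j=\varphi_j(c_j)$, $\gamma_0=\alpha$ and $\gamma_n=\beta$.

Fix an open subgroup $U$. For large $k$, the automorphisms $\varphi_j^k$ and $\varphi_j$ agree modulo a characteristic open subgroup contained in $\Phi(U)$. The classes $[e]_U$ of the lifts of $\gamma_j$ are then exactly the classes of the elevations of $\gamma_j^k$ to $S_U$. It follows that $\gamma_{j-1}\perp\gamma_j$ for every $j$. By Proposition \ref{prop:path}, $d(\alpha,\beta)\le n$.
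\end{proof}

\section{Covers and the curve complex}\label{sec:covers}

In this section we answer Question \ref{q:degree}. The surface $S$ may have punctures, with $3g+m\ge5$. Hempel's bound uses one double cover for each vertex of a path. The point here is that each vertex costs only one additional sheet. The construction is related to the cut-and-cross-join technique of Cooper--Long--Reid \cite{CLR}, which Masters \cite{Masters} applied along paths of nonseparating curves to build surfaces in fibered $3$-manifolds.

\begin{theorem}\label{th:degree}
Let $\alpha\ne\beta$ be curves on $S$ and let $n=d(\alpha,\beta)$. There is a connected cover of $S$ of degree $n$ in which $\alpha$ and $\beta$ have disjoint elevations, each of degree one. If $S$ is closed, then
\[
\frac{d(\alpha,\beta)}{C(|\chi(S)|)}\le \deg(\alpha,\beta)\le d(\alpha,\beta),
\]
where $C$ is the polynomial of degree $13$ from \cite{APT}.
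\end{theorem}

\begin{proof}
The lower bound is \cite[Corollary 1.1]{APT}, so we need only construct the cover. We may assume that $n\ge2$. Let $\alpha=\gamma_0,\dots,\gamma_n=\beta$ be a geodesic in $\C(S)$, and realize its vertices as geodesics in a hyperbolic metric.

For $0<i<n$ we choose a nonseparating cut $\kappa_i$. If $\gamma_i$ is nonseparating, let $\kappa_i=\gamma_i$. Otherwise, the curves $\gamma_{i-1}$ and $\gamma_{i+1}$ intersect, so they lie on the same side of $\gamma_i$. The other side has positive genus or at least two punctures. In that side, let $\kappa_i$ be a nonseparating curve or a proper arc joining two distinct punctures. Then $S\setminus\kappa_i$ is connected, consecutive cuts are disjoint, $\kappa_1$ misses $\alpha$, and $\kappa_{n-1}$ misses $\beta$.

Take $n$ copies $S_1,\dots,S_n$ of $S$. For each $0<i<n$, cut both $S_i$ and $S_{i+1}$ along $\kappa_i$, and glue the left side of the cut in each copy to the right side in the other. The copy $S_i$ is cut only along $\kappa_{i-1}$ and $\kappa_i$, which are disjoint. So the result is a surface, and it covers $S$ with degree $n$.

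The first sheet $S_1\setminus\kappa_1$ is connected. Every component of the sheet $S_{i+1}$ is adjacent to $\kappa_i$, because $S\setminus\kappa_{i+1}$ is connected, and so it is glued to the sheet $S_i$. Hence the cover is connected. The copy of $\alpha$ in $S_1$ and the copy of $\beta$ in $S_n$ are not cut, and they are disjoint.
\end{proof}

\begin{remark}
Aougab--Patel--Taylor gave a special family of pairs for which their linear bound has the right order of growth. Theorem \ref{th:degree} shows that it has the right order for every pair. On a closed surface the upper bound is an equality when $d(\alpha,\beta)\le3$, because a filling pair has no disjoint elevations in a double cover \cite[Section 2]{Hempel}.
\end{remark}

\section{Application to congruence subgroups}\label{sec:congruence}

Let $S$ be closed again. A \emph{congruence subgroup} of $\Mod(S)$ is one that contains the kernel of $\Mod(S)\to\mathrm{Out}(\pi/N)$ for some characteristic subgroup $N$ of finite index. The cosets of these subgroups generate the \emph{congruence topology}. Recall that $\Gamma(k)$ is the kernel for $N=\Phi^{k+1}(\pi)$. It has finite index, so the graph $\C(S)/\Gamma(k)$ is finite.

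\begin{theorem}\label{th:congruence}
For any curves $\alpha,\beta$ and all large $k$,
\[
d(\alpha,h\beta)\ge d(\alpha,\beta)\qquad\text{for every } h\in\Gamma(k).
\]
Hence every finite set of curves embeds isometrically in $\C(S)/\Gamma(k)$ for all large $k$.
\end{theorem}

\begin{proof}
Let $H\le\pi$ correspond to a tower of height at most $k$. Then $\Phi(H)$ contains $\Phi^{k+1}(\pi)$. So the set of homology classes of the elevations of a curve to this tower depends only on the conjugacy class of the curve in $\pi/\Phi^{k+1}(\pi)$. In particular, if $h\in\Gamma(k)$, then a curve that is $k$-disjoint from $h\beta$ is also $k$-disjoint from $\beta$.

We may assume that $\alpha\ne\beta$. Choose a curve $c$ that intersects $\beta$ but not $\alpha$, allowing $c=\alpha$. By Theorem \ref{th:main}, for all large $k$ we have $d_k(\alpha,\beta)=d(\alpha,\beta)$, and $c$ is not $k$-disjoint from $\beta$. For such $k$, let $h\in\Gamma(k)$. Then $c$ intersects $h\beta$, so $h\beta\ne\alpha$. Take a geodesic from $\alpha$ to $h\beta$ and replace its last vertex by $\beta$. Consecutive terms remain $k$-disjoint, so
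\[
d(\alpha,h\beta)\ge d_k(\alpha,\beta)=d(\alpha,\beta).
\]
The last assertion follows because the distance between the images of $\alpha$ and $\beta$ in the quotient is the minimum of $d(\alpha,h\beta)$ over $h\in\Gamma(k)$.
\end{proof}

The \emph{procongruence curve graph} is the inverse limit of the quotients of $\C(S)$ by congruence subgroups \cite{Boggi14}. We give its components the path metric. Let $J(s)$ be the $s$th term of the Johnson filtration, that is, the group of mapping classes that act by inner automorphisms on the largest $s$-step nilpotent quotient of $\pi$.

\begin{corollary}\label{cor:congruence}
Let $S$ be a closed surface of genus at least $2$.
\begin{enumerate}
\item The curve graph embeds isometrically in the procongruence curve graph.
\item For all curves $\alpha,\beta$ and all $n$, the set $\{h: d(\alpha,h\beta)\le n\}$ is closed in the congruence topology.
\item Every finite set of curves embeds isometrically in $\C(S)/J(s)$ for all large $s$.
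\item The diameters of $\C(S)/\Gamma(k)$ and of $\C(S)/J(s)$ tend to infinity.
\item If $H_1,\dots,H_r$ are stabilizers of curves, then the product $H_1\cdots H_r$ fails to surject onto $\Mod(S)/\Gamma(k)$ for all large $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
A path in the inverse limit projects to a path of no greater length in each quotient, which gives (1). If $d(\alpha,h\beta)>n$, then Theorem \ref{th:congruence} gives the same inequality on a whole coset $\Gamma(k)h$, which proves (2). The finite $2$-group $\pi/\Phi^{k+1}(\pi)$ is nilpotent, so $J(s)\le\Gamma(k)$ for large $s$, and (3) follows. Item (4) holds because $\C(S)$ has infinite diameter \cite{MM}.

For (5), let $H_i$ be the stabilizer of $c_i$ and fix a curve $\alpha$. Each element of the product moves $\alpha$ a distance at most $2\sum_i d(\alpha,c_i)$. Choose a mapping class $h$ that moves $\alpha$ farther. By Theorem \ref{th:congruence}, the coset $\Gamma(k)h$ misses the product for all large $k$.
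\end{proof}

\end{document}
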